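\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\providecommand{\Sym}{\mathop{\rm Sym}\nolimits}

\begin{document}

\title{On Sanders' lemma for sets of small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of a theorem of Sanders: if a finite non-empty subset $A$ of a group has $|A^2| \leq K|A|$, then for each positive integer $k$ some symmetric set $S$ containing the identity satisfies
\begin{equation*}
S^k \subset A^2A^{-2} \textrm{ and } |S| \geq \exp(-K^{k+1})|A|.
\end{equation*}
\end{abstract}

\maketitle

\setcounter{section}{1}

Let $A$ be a finite non-empty subset of a group $G$ with $|A^2| \leq K|A|$. When $K=1$ the set $AA^{-1}$ is a subgroup of the same size as $A$. For larger $K$ there may be no non-trivial finite subgroup at all, as an interval of integers shows. One can still ask for a large set whose elements may be multiplied together many times without leaving a fixed product of copies of $A$ and $A^{-1}$.

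Call $S \subset G$ a \emph{symmetric neighbourhood of the identity} if it contains $1_G$ and is closed under inversion. Tao \cite[Proposition C.3]{Tao} found large sets of this kind for which most $k$-fold products lie in $AA^{-1}$. Sanders then showed that two more factors are enough to capture every product.

\begin{theorem}[{\cite[Theorem 1.2]{San}}]\label{thm.sanders}
Let $A$ be a finite non-empty subset of a group with $|A^2| \leq K|A|$, and let $k$ be a positive integer. Then $A^2A^{-2}$ contains $S^k$ for some symmetric neighbourhood of the identity $S$ of size at least $\exp(-K^{O(k)})|A|$.
\end{theorem}

We know of two approaches to this result. Sanders repeatedly replaces a set $B \subset A$ by $B \cap sB$, using an energy estimate to supply many $s$ for which this intersection is large. Breuillard, Green and Tao \cite[\S 5]{BGT} and Massicot and Wagner \cite[\S 1]{MW} recast his iteration as a pigeonhole argument over a sequence of densities. They too need a separate overlap estimate, which comes from the Cauchy--Schwarz inequality in the first paper and from inclusion--exclusion in the second. The other approach is due to Croot and Sisask \cite[Theorem 1.6]{CS}, who use random sampling to prove that $1_A \ast 1_A$ is almost periodic in $\ell^2$. It gives $|S| \geq \exp(-9k^2K\log 2K)|A|$, which is much stronger for fixed $K>1$ and large $k$.

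The proof below descends from that of Sanders, but it needs no energy or overlap estimate and no sequence of densities. We choose one extremal set and then count pairs, obtaining the following explicit form of Theorem \ref{thm.sanders}.

\begin{theorem}\label{thm.main}
Let $A$ be a finite non-empty subset of a group $G$ with $|A^2| \leq K|A|$, and let $k$ be a positive integer. Then some symmetric neighbourhood of the identity $S$ satisfies
\begin{equation*}
S^k \subset A^2A^{-2} \textrm{ and } |S| \geq (2K)^{-K^k}|A|.
\end{equation*}
\end{theorem}

Since $\log 2K \leq K$, this lower bound is at least $\exp(-K^{k+1})|A|$ for every $K \geq 1$.

As in \cite{San}, we take $S$ to be a \emph{symmetry set}. For a finite non-empty $Y \subset G$ and $\eta \in (0,1]$ put
\begin{equation*}
\Sym_\eta(Y):=\{s \in G : |Y \cap sY| \geq \eta|Y|\}.
\end{equation*}
This is a finite symmetric neighbourhood of the identity, because it lies in $YY^{-1}$ and $|Y \cap s^{-1}Y|=|sY \cap Y|$. The only counting tool we use is the identity
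\begin{equation}\label{eq.count}
\sum_{s \in G}|X \cap sX|=|X|^2
\end{equation}
for finite $X \subset G$, which holds because each pair $(x,x') \in X \times X$ has exactly one $s$ with $x=sx'$.

\begin{proposition}\label{prop.sym}
Let $A$ be a finite non-empty subset of a group $G$ with $|A^2| \leq K|A|$, and let $p>0$. Then some non-empty $B \subset A$ satisfies
\begin{equation*}
|\Sym_{2^{-1/p}}(BA)| \geq (2K)^{-K^p}|A|.
\end{equation*}
\end{proposition}

The theorem follows from this by the usual triangle inequality.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $B$ from Proposition \ref{prop.sym} with $p=k$, and put $Y:=BA$ and $S:=\Sym_{2^{-1/k}}(Y)$. Since $2^{-1/k}>1-1/k$, each $s \in S$ has $|Y \setminus sY|<|Y|/k$. So if $x=s_1\cdots s_k$ with every $s_i \in S$, then
\begin{equation*}
|Y \setminus xY| \leq \sum_{i=1}^k |s_1\cdots s_{i-1}(Y \setminus s_iY)|<|Y|.
\end{equation*}
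Thus $Y$ meets $xY$, and $x \in YY^{-1} \subset A^2A^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sym}]
Choose a non-empty $B \subset A$ minimising
\begin{equation*}
|BA|^p\log\frac{2|BA|}{|B|},
\end{equation*}
and write $Y:=BA$, $L:=2|Y|/|B| \geq 2$ and $S:=\Sym_{2^{-1/p}}(Y)$.

Let $s \notin S$, and suppose that $C:=B \cap sB$ is non-empty. Then $CA \subset Y \cap sY$, so $|CA|^p<|Y|^p/2$. Minimality therefore forces $\log(2|CA|/|C|) \geq 2\log L$, that is $|C| \leq 2|CA|/L^2$. Hence, whether or not $C$ is empty,
\begin{equation*}
|B \cap sB| \leq \frac{2}{L^2}|Y \cap sY| \quad \textrm{for all } s \notin S.
\end{equation*}
Applying (\ref{eq.count}) to both $B$ and $Y$ gives
\begin{equation*}
|B|^2=\sum_{s \in G}|B \cap sB| \leq |S||B|+\frac{2}{L^2}|Y|^2=|S||B|+\frac{|B|^2}{2},
\end{equation*}
and so $|S| \geq |B|/2=|Y|/L \geq |A|/L$. Finally, comparing $B$ with $A$ itself,
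\begin{equation*}
|A|^p\log L \leq |Y|^p\log L \leq (K|A|)^p\log 2K,
\end{equation*}
whence $L \leq (2K)^{K^p}$.
\end{proof}

We end with some comments on the argument. The minimisation is a condensed form of the iteration in \cite{San}. The main saving comes from measuring the size of $B$ against its own product set $BA$, where the earlier versions measure it against $A$. With their normalisation one must prove that $B \cap sB$ is large for many $s$, and this is the job of the energy or overlap estimate. With ours it is enough that $B \cap sB$ be large \emph{relative to $Y \cap sY$}. That is automatic, since by (\ref{eq.count}) the two sizes have known totals $|B|^2$ and $|Y|^2$.

In particular, the doubling hypothesis is used only in the last display of the proof, so the same argument treats two different sets. If $X$ is finite and non-empty with $|XA| \leq K|A|$ and $|XA| \leq K'|X|$, then minimising over non-empty $B \subset X$ gives a symmetric neighbourhood of the identity $S$ with
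\begin{equation*}
S^k \subset XAA^{-1}X^{-1} \textrm{ and } |S| \geq (2K')^{-K^k}|A|.
\end{equation*}

Proposition \ref{prop.sym} is also an explicit form of \cite[Proposition 1.3]{San}, with $\log 2K$ in place of $\log K$. For the threshold $1-\epsilon$ with $0<\epsilon<1$, take $p=\log 2/\log(1/(1-\epsilon))$. For instance, when $K>1$ and $\delta>0$, the threshold $K^{-\delta}$ yields a symmetry set of size at least $(2K)^{-2^{1/\delta}}|A|$.

\section*{Acknowledgements}

The theorem, the use of symmetry sets of $BA$, and the deduction of the theorem from the proposition are due to Sanders \cite{San}. The inclusion $(B \cap sB)A \subset BA \cap sBA$, which he also uses, comes from Katz and Koester \cite{KK}. Summing it over $s$ is a familiar step in the abelian theory of higher energies; see Schoen and Shkredov \cite{SS}. Minimising $|BA|$ over subsets of a prescribed density appears in \cite{BGT,MW}. Our use of a single extremal subset, chosen with reference to the ratio $|BA|/|B|$, is modelled on Petridis' proof of the Pl\"unnecke inequalities \cite{Pet}. The contribution here is the particular quantity minimised and its combination with (\ref{eq.count}), which we have not seen elsewhere.

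\begin{thebibliography}{BGT12}

\bibitem[BGT12]{BGT}
E.~Breuillard, B.~Green and T.~Tao.
\newblock The structure of approximate groups.
\newblock \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:115--221, 2012.

\bibitem[CS10]{CS}
E.~Croot and O.~Sisask.
\newblock A probabilistic technique for finding almost-periods of convolutions.
\newblock \emph{Geom. Funct. Anal.}, 20:1367--1396, 2010. arXiv:1003.2978.

\bibitem[KK10]{KK}
N.~H. Katz and P.~Koester.
\newblock On additive doubling and energy.
\newblock \emph{SIAM J. Discrete Math.}, 24:1684--1693, 2010. arXiv:0802.4371.

\bibitem[MW15]{MW}
J.-C. Massicot and F.~O. Wagner.
\newblock Approximate subgroups.
\newblock \emph{J. \'Ec. polytech. Math.}, 2:55--63, 2015. arXiv:1406.6007.

\bibitem[Pet12]{Pet}
G.~Petridis.
\newblock New proofs of Pl\"unnecke-type estimates for product sets in groups.
\newblock \emph{Combinatorica}, 32:721--733, 2012.

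\bibitem[San10]{San}
T.~Sanders.
\newblock On a non-abelian Balog--Szemer\'edi-type lemma.
\newblock \emph{J. Aust. Math. Soc.}, 89:127--132, 2010. arXiv:0912.0306.

\bibitem[SS13]{SS}
T.~Schoen and I.~D. Shkredov.
\newblock Higher moments of convolutions.
\newblock \emph{J. Number Theory}, 133:1693--1737, 2013.

\bibitem[Tao10]{Tao}
T.~Tao.
\newblock Freiman's theorem for solvable groups.
\newblock \emph{Contrib. Discrete Math.}, 5:137--184, 2010.

\end{thebibliography}

\end{document}
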